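\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf G}
\newcommand{\mL}{\mathsf L}
\newcommand{\U}{\mathsf U}
\newcommand{\T}{\mathsf T}
\newcommand{\g}{\mathfrak g}
\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rp}{\mathbf{RP}^1}
\newcommand{\psld}{\mathsf{PSL}_2(\mathbb R)}
\newcommand{\bb}{\mathrm b}
\newcommand{\dd}{\mathrm d}
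\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Liouville action of piecewise circles]{Tangent circles and the finiteness of the Liouville action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Labourie, Toulisse and Wang: the crossratio metric of a piecewise circle in a positive flag variety lies in the $\cS$-class of the metric of a circle, and its Liouville action is finite. Two tangent circles differ by a unipotent element, and this makes the conformal factor smooth in polar coordinates at each turning point.
\end{abstract}

\maketitle

\section{Introduction}

The Liouville action compares two conformal metrics on a surface. For Riemannian metrics it computes the renormalized volume of hyperbolic $3$-manifolds, as explained by Kirill Krasnov and Jean-Marc Schlenker in \cite{KS}. Fran\c cois Labourie, J\'er\'emy Toulisse and Yilin Wang developed a Lorentzian version in \cite{LTW}, and applied it to curves which are positive in the sense of Olivier Guichard and Anna Wienhard \cite{GW}.

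The crossratio along such a curve $\gamma$ defines a metric $g_\gamma$ on the annulus $\bA$ of pairs of distinct points of $\Rp$. For a circle, this metric is a multiple $\lambda g_0$ of the de Sitter metric, and the Liouville action of $\gamma$ is $\cS(\gamma)=\cS(\lambda g_0,g_\gamma)$. Since $\bA$ has infinite area, the question is whether this number exists. The purpose of this note is to give a simpler proof of the main result of \cite{LTW}, which appears there as Theorem~G and Theorem~8.4. The definitions are recalled in Section~\ref{sec:def}.

\begin{theo}[\sc Labourie--Toulisse--Wang]\label{theo:main}
Let $\gamma$ be a piecewise circle in a positive flag variety, let $g_\gamma$ be its crossratio metric for a dominant weight $\omega$, and let $\lambda$ be the corresponding weight of circles. Then $g_\gamma$ belongs to the $\cS$-class of $\lambda g_0$, and the integrals defining $\cS(\gamma)$ converge absolutely.
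\end{theo}

\noindent{\sc The proof: } Write $g_\gamma=e^{2u}\lambda g_0$. The difficulty is to control $u$ near a turning point, where $\gamma$ passes from a circle $\alpha$ to a tangent circle $\beta$. We show that $\beta=n\alpha$ for a unipotent element $n$. Rescaling the parameter by $r$ replaces $n$ by an element $n_r$ whose logarithm is a polynomial in $r$ without constant term. It follows that, in polar coordinates,
\[
u=r\,f(r,\theta)\quad\hbox{with $f$ smooth up to $r=0$}\ .
\]
All the required estimates are read from this formula.

\bigskip
\noindent{\sc Earlier work: } The idea of rescaling at a turning point by the diagonal group of one of the circles comes from \cite[Section 8.4]{LTW}. There, this group is shown to contract a space of circles, by means of a compactness lemma which rests on a theorem of Rosenlicht. An invariant hypersurface is then constructed to normalize parametrizations, and three Lipschitz functionals on the space of circles are estimated along a sequence of $L$-shaped regions. The formula for $n_r$ replaces all of these steps. The uniqueness of the circle through an arrow, which is assumed in \cite{LTW}, is here a consequence. We also prove two points left implicit there: the metric $g_\gamma$ does not degenerate, and $u$ is integrable.

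From the theory of positivity we use only the facts (P1)--(P4) below, which already underlie the definitions of \cite{LTW}. Lemma~\ref{lem:arrow} belongs to the description of the tangent cone of the positive semigroup in \cite{GW}; we include its proof. The model for Proposition~\ref{pro:normal} is the $\Theta$-principal $\mathfrak{sl}_2$ of \cite{GW}. Curves of the form $x\mapsto n\exp(xv)p$ and their jets are classical in parabolic geometry: see Andreas \v Cap, Jan Slov\'ak and Vojt\v ech \v Z\'adn\'ik \cite{CSZ}, as well as Boris Doubrov and Igor Zelenko \cite{DZ}. Finally, the expression of the crossratio as the integral of an invariant form is used by Jonas Beyrer, Olivier Guichard, Fran\c cois Labourie, Beatrice Pozzetti and Anna Wienhard in \cite{BGLPW}, and Lemma~\ref{lem:nondeg} is an infinitesimal form of their positivity theorem.

\tableofcontents

\section{Positive curves and the Liouville action}\label{sec:def}

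This section contains only definitions and quoted results.

\subsection{The $\cS$-class}

The {\em split annulus} is $\bA=(\Rp\times\Rp)\setminus\Delta$, where $\Delta$ is the diagonal. Let $g=\lambda g_0$, with $\lambda>0$ and $g_0$ the de Sitter metric. With the conventions of \cite{LTW}, $g$ has curvature $1/\lambda$, and in any affine coordinate on $\Rp$ the metric, its area form and its d'Alembertian are
\begin{equation}\label{eq:dS}
g=\frac{2\lambda\,\dd x\,\dd y}{(x-y)^2}\ ,\qquad
\dd a_g=\frac{2\lambda\,\dd x\wedge\dd y}{(x-y)^2}\ ,\qquad
\Box_g u=\frac{(x-y)^2}{\lambda}\,\partial^2_{xy}u\ .
\end{equation}
A {\em polygonal curve} is a closed staircase in $\bA$ with finitely many horizontal and vertical sides, whose vertices are cyclically ordered in each factor.

\begin{definition}[{\cite[Definitions 7.1 and 7.3]{LTW}}]\label{def:S}
The metric $h=e^{2u}g$ is in the {\em $\cS$-class} of $g$ when
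\begin{enumerate}
\item $u$ is bounded,
\item $u$ tends uniformly to $0$ at the boundary of $\bA$,
\item the distribution $\Box_gu$ is a bounded function, integrable for $\dd a_g$,
\item $u$ has finite variation along the horizontal sides of some polygonal curve.
\end{enumerate}
The {\em Liouville action} is
\begin{equation}\label{eq:S}
\cS(g,h)=\frac1{2\lambda}\int_\bA u\ \dd a_g-\frac14\int_\bA u\,\Box_gu\ \dd a_g\ .
\end{equation}
\end{definition}

\subsection{Positive flag varieties}\label{sec:flag}

Let $\G$ be a real semisimple Lie group with finite center, $\g$ its Lie algebra, and $\bF$ a flag variety of $\G$ with a positive structure.

A transverse pair $(p,q)$ in $\bF$ determines the usual grading $\g=\bigoplus_{k\in\mathbb Z}\g_k$: the stabilizers of $p$ and $q$ have Lie algebras $\g_{\leq0}$ and $\g_{\geq0}$, and $\g_1$ generates $\g_{>0}$. We use the following notation, always relative to $(p,q)$.
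\begin{itemize}
\item $Z$ is the element of $\g_0$ such that $\ad Z$ is multiplication by $k$ on $\g_k$.
\item $\U=\exp(\g_{<0})$. This group fixes $p$ and is transitive on the flags transverse to $p$.
\item $\mL$ is the identity component of the stabilizer of $(p,q)$. Its Lie algebra is $\g_0$.
\end{itemize}
The map $v\mapsto\exp(v)p$ is an $\mL$-equivariant diffeomorphism from $\g_{>0}$ to the set of flags transverse to $q$. We use it to identify $\T_p\bF$ with $\g_{>0}$.

The positive structure singles out some connected components of the set of flags transverse to both $p$ and $q$. They are the {\em diamonds} with extremities $p$ and $q$, and they come in opposite pairs. Being connected, $\mL$ preserves each of them. We need the following facts, for which we refer to \cite[Theorems 1.3 and 1.6, Section 13]{GW}; see also the summary in \cite[Section 2.8]{GW2}.
\begin{enumerate}
\item[(P1)] A triple $(p,p',q)$ is positive if and only if $p'$ lies in one of these diamonds. A quadruple $(p,p',q,q')$ is positive if and only if $p'$ and $q'$ lie in opposite diamonds.
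\item[(P2)] For each diamond there are an integer $m$ and a closed convex cone $c\subset\g_1$, containing no line, such that every point of the diamond can be written $\exp(v_1)\cdots\exp(v_m)p$ with all $v_i$ in $c$.
\item[(P3)] Positive triples have compact stabilizers.
\end{enumerate}

\subsection{Piecewise circles}

A continuous curve $\gamma:\Rp\to\bF$ is {\em positive} if the image of every cyclically ordered triple or quadruple is positive. For $v$ in $\T_p\bF$, we call $(p,v,q)$ an {\em arrow} if $(p,\exp(sv)p,q)$ is positive for all $s>0$. The arrows of \cite[Section 8.2]{LTW} have this property, and we use no other. A $C^1$ positive curve is {\em super-positive} if $(\gamma(x),\dot\gamma(x),\gamma(y))$ is an arrow whenever $x\neq y$. Coordinates on $\Rp$ are always taken compatible with the orientation.

Fix a conjugacy class of homomorphisms from $\psld$ to $\G$. A {\em circle} is a positive curve which is equivariant under some $\iota$ in this class. Circles are smooth. The set of super-positive circles is preserved by $\G$, hence also by precomposition with $\psld$.

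\begin{definition}[{\cite[Definition 8.3]{LTW}}]
A $C^1$ positive curve $\gamma$ is a {\em piecewise circle} if $\Rp$ can be subdivided into finitely many closed intervals $I_i$, on each of which $\gamma$ agrees with a super-positive circle. The subdivision points are the {\em turning points}.
\end{definition}

\subsection{The crossratio metric}

Let $\omega$ be a dominant weight, that is, a nonzero sum of fundamental weights attached to $\bF$. A multiple $k\omega$ defines a representation $V$ and equivariant maps from $\bF$ to $\mathbf P(V)$ and $\mathbf P(V^*)$. After a choice of local lifts, these give a smooth pairing $\langle p\vert q\rangle$, nonzero on transverse pairs. The {\em crossratio} $\bb$ of weight $\omega$ satisfies
\[
\bb(p,p',q,q')^k=\frac{\langle p\vert q\rangle\langle p'\vert q'\rangle}{\langle p'\vert q\rangle\langle p\vert q'\rangle}\ .
\]
It is multiplicative in $\omega$, so \cite[Theorem A]{BGLPW} gives:
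\begin{enumerate}
\item[(P4)] The crossratio of a positive quadruple is greater than $1$.
\end{enumerate}
For $p$ transverse to $q$, $v$ in $\T_p\bF$ and $w$ in $\T_q\bF$, set
\[
\Omega(v,w)=\tfrac1k\,\partial_v\partial_w\log\vert\langle p\vert q\rangle\vert\ .
\]
A change of lifts adds to the logarithm a function of $p$ and a function of $q$. Thus $\Omega$ is a well-defined bilinear pairing, smooth in $(p,q)$ and $\G$-invariant. If $\alpha$ and $\beta$ are $C^1$ arcs, every point of one being transverse to every point of the other, then
\begin{equation}\label{eq:int}
\log\big\vert\bb(\alpha(x),\alpha(x'),\beta(y),\beta(y'))\big\vert=\int_x^{x'}\!\!\int_y^{y'}\Omega(\dot\alpha(s),\dot\beta(t))\ \dd t\,\dd s\ .
\end{equation}
By $\psld$-invariance and (P4), there is $\lambda>0$, the {\em weight of circles}, such that every circle $\alpha$ satisfies
\begin{equation}\label{eq:circle}
\Omega(\dot\alpha(x),\dot\alpha(y))=\frac{\lambda}{(x-y)^2}\ .
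\end{equation}
The {\em crossratio metric} of a $C^1$ positive curve is $g_\gamma=2\,\Omega(\dot\gamma(x),\dot\gamma(y))\,\dd x\,\dd y$. The constant is chosen so that circles have metric $\lambda g_0$, as in \cite{LTW}.

\section{Super-positive circles}

In this section we find all the super-positive circles tangent to a given one.

\begin{lemma}[\sc Arrows]\label{lem:arrow}
If $(p,v,q)$ is an arrow, then $v$ belongs to $\g_1$.
\end{lemma}

\begin{proof}
For $s>0$ the points $\exp(sv)p$ stay in one diamond, by connectedness. By (P2),
\[
\exp(sv)=\exp(v_1(s))\cdots\exp(v_m(s))\ ,\qquad v_i(s)\in c\subset\g_1\ .
\]
Let $s$ tend to $0$ and apply the Campbell--Hausdorff formula. In degree $1$ it gives $\sum v_i(s)=O(s)$. Since $c$ is closed, convex and contains no line, each $v_i(s)$ is $O(s)$. The components of $sv$ of degree at least $2$ are therefore $O(s^2)$, so they vanish.
\end{proof}

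\begin{proposition}[\sc Normal form]\label{pro:normal}
Let $\alpha$ be a super-positive circle, and set $p=\alpha(0)$, $q=\alpha(\infty)$, $v=\dot\alpha(0)$. Then $v$ belongs to $\g_1$ and
\[
\alpha(x)=\exp(xv)p\ ,\qquad \exp(sZ)\alpha(x)=\alpha(e^sx)\ ,\qquad [\g_0,v]=\g_1\ .
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be equivariant under $\iota$, and define $H$ and $E$ in $\g$ by
\[
\exp(sH)=\iota(x\mapsto e^sx)\ ,\qquad \exp(sE)=\iota(x\mapsto x+s)\ .
\]
Since $\exp(sH)$ fixes $p$ and $q$, the element $H$ lies in $\g_0$ and commutes with $Z$. Both $\ad H$ and $\ad Z$ are diagonalizable over $\mathbb R$, hence so is their difference.

Now $\exp(sH)$ multiplies $v$ by $e^s$ by equivariance, and so does $\exp(sZ)$ because $v$ is in $\g_1$ by Lemma~\ref{lem:arrow}. The group $\exp(s(H-Z))$ thus fixes the positive triple $(p,\exp(v)p,q)$, and is bounded by (P3). All eigenvalues of $\ad(H-Z)$ are therefore zero, and $H=Z$. This is the second formula.

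The relation $[H,E]=E$ now says that $E$ is in $\g_1$. As $\alpha(x)=\exp(xE)p$, we get $E=v$ and the first formula. The last one holds because, in every finite-dimensional representation of $\mathfrak{sl}_2$, the operator $E$ maps the kernel of $H$ onto the kernel of $H-1$.
\end{proof}

\begin{corollary}[\sc Tangent circles]\label{cor:tangent}
With the same notation, the super-positive circles $\beta$ such that $\beta(0)=p$ and $\dot\beta(0)=v$ are exactly the curves $n\alpha$, for $n$ in $\U$. In particular, $\beta(\infty)$ can be any flag transverse to $p$.
\end{corollary}

\begin{proof}
For $n$ in $\U$ and $v$ in $\g_1$, the difference $\Ad(n)v-v$ lies in $\g_{\leq0}$. So $n$ fixes $v$ as a vector of $\T_p\bF=\g/\g_{\leq0}$, and $n\alpha$ has the required properties. Conversely, given $\beta$, choose $n$ in $\U$ with $nq=\beta(\infty)$. Proposition~\ref{pro:normal} applied to $n^{-1}\beta$ gives $n^{-1}\beta(x)=\exp(xv)p=\alpha(x)$.
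\end{proof}

\section{The conformal factor}

From now on $\gamma$ is a piecewise circle and $g=\lambda g_0$. After subdividing, we may assume that there are at least three intervals $I_i$.

\subsection{Inside the annulus}

We first check that $g_\gamma$ is indeed a metric.

\begin{lemma}[\sc Nondegeneracy]\label{lem:nondeg}
For $x\neq y$, we have $\Omega(\dot\gamma(x),\dot\gamma(y))>0$.
\end{lemma}

\begin{proof}
Set $p=\gamma(x)$, $q=\gamma(y)$, $v=\dot\gamma(x)$ and $w=\dot\gamma(y)$. We make three observations.

First, Corollary~\ref{cor:tangent}, applied to a piece of $\gamma$ containing $x$, gives a super-positive circle through $q$ with velocity $v$ at $p$. By Proposition~\ref{pro:normal}, $[\g_0,v]=\g_1$, so the orbit $\mL v$ is open in $\g_1$.

Second, there is likewise a super-positive circle through $p$ with velocity $w$ at $q$. Its velocity $v'$ at $p$ lies in $\g_1$ by Lemma~\ref{lem:arrow}, and $\Omega(v',w)\neq0$ by \eqref{eq:circle}. So the linear form $\Omega(\cdot,w)$ is nonzero on $\g_1$.

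Third, for $\ell$ in $\mL$ and small $s>0$, the quadruple $(p,\ell\gamma(x+s),q,\gamma(y+s))$ is positive by (P1), because $\gamma$ is positive and $\ell$ preserves each diamond. By (P4) its crossratio is greater than $1$. Dividing \eqref{eq:int} by $s^2$ and letting $s$ tend to $0$, we get $\Omega(\ell v,w)\geq0$.

A nonzero linear form which is nonnegative on an open set is positive on it. Hence $\Omega(v,w)>0$.
\end{proof}

We can therefore write $g_\gamma=e^{2u}g$, where
\begin{equation}\label{eq:u}
e^{2u(x,y)}=\frac{(x-y)^2}{\lambda}\ \Omega(\dot\gamma(x),\dot\gamma(y))\ .
\end{equation}
Since $\gamma$ is $C^1$, the function $u$ is continuous on $\bA$. It is smooth up to the boundary on each rectangle $R_{ij}=(I_i\times I_j)\cap\bA$, hence locally Lipschitz on $\bA$. It vanishes on each $R_{ii}$ by \eqref{eq:circle}.

\begin{lemma}\label{lem:distrib}
The distribution $\Box_gu$ is the locally bounded function obtained by differentiating $u$ in each $R_{ij}$.
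\end{lemma}

\begin{proof}
Integrate by parts against a test function, first in $y$ and then in $x$. The first step produces no jump terms, because $u$ is continuous. The second produces none either: the smooth pieces of $u$ agree along a common vertical side, hence so do their derivatives $\partial_yu$ along that side.
\end{proof}

\subsection{Near a turning point}

Choose an affine coordinate in which a given turning point is $0$, and write $(x,y)=(r\cos\theta,r\sin\theta)$. Near the origin, $u$ vanishes outside the two quadrants where $xy\leq0$. On these quadrants $r\leq\vert x-y\vert\leq\sqrt2\,r$.

\begin{proposition}[\sc Polar coordinates]\label{pro:polar}
On each of these two closed quadrants, and for small $r$, we have $u=rf(r,\theta)$ with $f$ smooth up to $r=0$. Consequently, there is a constant $C$ such that
\begin{equation}\label{eq:bound}
\vert u\vert+\vert\Box_gu\vert\leq Cr\ .
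\end{equation}
\end{proposition}

\begin{proof}
On such a quadrant, $\gamma(x)=\alpha(x)$ and $\gamma(y)=\beta(y)$, where $\alpha$ and $\beta$ are super-positive circles with the same value and velocity at $0$. Use the grading of $(\alpha(0),\alpha(\infty))$. By Corollary~\ref{cor:tangent}, $\beta=n\alpha$, where $n=\exp(\sum_{k\geq1}X_k)$ with $X_k$ in $\g_{-k}$. For $r>0$, set
\[
a_r=\exp((\log r)Z)\ ,\qquad n_r=a_r^{-1}na_r=\exp\Big(\sum_{k\geq1}r^kX_k\Big)\ .
\]
The last expression is smooth in $r$ on all of $\mathbb R$, and $n_0$ is the identity. By Proposition~\ref{pro:normal}, for all real $\xi$ and $\eta$,
\[
\alpha(r\xi)=a_r\,\alpha(\xi)\ ,\qquad \beta(r\eta)=a_rn_r\,\alpha(\eta)\ .
\]
Differentiate in $\xi$ and $\eta$, and evaluate at $(\xi,\eta)=(\cos\theta,\sin\theta)$. Since $\Omega$ is invariant under $a_r$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:key}
e^{2u}=\frac{(\cos\theta-\sin\theta)^2}{\lambda}\ \Omega\big(\dot\alpha(\cos\theta),\,n_r\dot\alpha(\sin\theta)\big)\ .
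\end{equation}
Here $\theta$ ranges over a compact interval on which $\cos\theta\neq\sin\theta$, so that $\alpha(\cos\theta)$ and $\alpha(\sin\theta)$ are transverse. The right-hand side of \eqref{eq:key} is thus smooth in $(r,\theta)$ near $r=0$. It equals $1$ at $r=0$ by \eqref{eq:circle}. Hence $u=rf$ with $f$ smooth.

It follows that
\[
\partial_yu=\sin\theta\,(f+r\,\partial_rf)+\cos\theta\,\partial_\theta f
\]
is smooth in $(r,\theta)$ up to $r=0$. Applying $r\partial_x=r\cos\theta\,\partial_r-\sin\theta\,\partial_\theta$, we see that $r\,\partial^2_{xy}u$ is bounded. Together with \eqref{eq:dS}, this gives \eqref{eq:bound}.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For small $\varepsilon>0$, let $Q_\varepsilon$ be the union, over the turning points, of the sectors $\{xy\leq0,\ 0<r<\varepsilon\}$. The squares $I_i\times I_i$ and $Q_\varepsilon$ together form a neighborhood of $\Delta$. So $u$ and $\Box_gu$ vanish outside $Q_\varepsilon\cup K_\varepsilon$, for some compact subset $K_\varepsilon$ of $\bA$.

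On $K_\varepsilon$, which has finite area, $u$ and $\Box_gu$ are bounded by Lemma~\ref{lem:distrib}. On $Q_\varepsilon$, Proposition~\ref{pro:polar} and \eqref{eq:dS} give
\[
\vert u\vert+\vert\Box_gu\vert\leq Cr\ ,\qquad \dd a_g\leq\frac{2\lambda}{r}\ \dd r\,\dd\theta\ .
\]
Thus $u$ and $\Box_gu$ are both bounded and integrable on $\bA$. This proves conditions (1) and (3) of Definition~\ref{def:S}, as well as the absolute convergence of both integrals in \eqref{eq:S}. Condition (2) holds since $\vert u\vert\leq C\varepsilon$ outside $K_\varepsilon$, with $C$ independent of $\varepsilon$. Condition (4) holds for every polygonal curve since $u$ is locally Lipschitz.
\end{proof}

\begin{remark}
For $\G=\psld$ and $\bF=\Rp$, take $\alpha(x)=x$ and $\beta(y)=y/(1+\kappa y)$. Then $n_r(y)=y/(1+r\kappa y)$, and formula \eqref{eq:key} reads
\[
u=-\log\Big(1+\kappa\,r\,\frac{\cos\theta\sin\theta}{\cos\theta-\sin\theta}\Big)\ .
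\]
In particular, the order of vanishing in \eqref{eq:bound} cannot be improved.
\end{remark}

\end{document}
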